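# Convexity Removes the Factor of Two from the Jackknife+ and the Jackknife+-after-Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jackknife+ provides distribution-free predictive inference without a holdout set, and the jackknife+-after-bootstrap (J+aB) does the same for an ensemble without fitting any further models. Both guarantee only twice the nominal error rate. In this paper, we determine when this factor of two is needed. We extend both methods to any monotone loss of a real-valued action, and prove that the expected loss is controlled at the nominal level, for all algorithms, distributions and levels, if and only if the loss is convex. The result yields exactly valid leave-one-out risk control and e-values. It also yields prediction sets with coverage at least $1-\alpha$ that use only the models already in the ensemble. None of these guarantees assumes stability. For an average of $B$ bounded base models, however they are fitted, the calibrated action is within mean squared distance $O(1/n+1/B)$ of an oracle that knows the data distribution. For smooth losses, its risk falls short of the target by at most $O(1/n+1/B)$.

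## 1 Introduction

An ensemble fitted to resampled data comes with its own validation data, since each observation is missing from many of the resamples. Kim, Xu and Barber (2020) turned this into a method for predictive inference. Their J+aB interval requires no holdout set and no extra model fitting, and it is valid for every base algorithm and every distribution.

The method does have one cost. When run at error level $\alpha$, it guarantees only error level $2\alpha$. This factor comes from the jackknife+, for which it cannot be improved (Barber et al., 2021). A user who needs the nominal level must halve $\alpha$, randomize it, assume that the algorithm is stable, or guard against the worst of the $n$ leave-one-out models.

We show that the factor of two depends on how errors are measured. Miscoverage charges the same amount for every miss, however large. In many decisions the charge grows with the size of the miss: a supplier who stocks $u$ units against a demand $Y$ is short by $(Y-u)_+$. For every convex loss of this kind, leave-one-out calibration is valid at the nominal level, even if the algorithm is arbitrarily unstable. Applying this result to a suitable auxiliary loss then gives nominal coverage as well.

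We make four contributions.

- We prove that jackknife+ and J+aB calibration control every convex monotone loss at the nominal level, and every monotone loss at twice that level (Theorem 1). Convexity is necessary for the first statement (Theorem 2).
- We obtain an e-value that uses leave-one-out models, calibrates on all $n$ observations, and needs neither refitting nor a correction factor (Corollary 2).
- We show that the procedure is not conservative for bagged ensembles. For every bounded base algorithm, it approximates the oracle at the parametric rate once the number of models is of order $n$ (Theorem 3).
- We construct a prediction set from the J+aB's models that always has coverage at least $1-\alpha$ (Corollary 3). For bounded bagged ensembles, it is no larger than the oracle interval up to vanishing changes in level and width (Theorem 4).

## 2 Background and related work

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be the training data, and let $Z_{n+1}$ be a test point. After seeing $X_{n+1}$, we choose an action $\hat u(X_{n+1})\in\mathbb R$ and incur a loss $\ell(Y_{n+1},\hat u(X_{n+1}))\ge0$. Larger actions are safer, so $\ell(y,\cdot)$ is nonincreasing. Following Angelopoulos et al. (2024), we seek *distribution-free risk control* at a level $\beta>0$:
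$$
\mathbb E\,\ell\big(Y_{n+1},\hat u(X_{n+1})\big)\le\beta. \tag{1}
$$
The loss $\mathbf 1\{y>u\}$ asks for an upper prediction bound. The losses $(y-u)_+$, $(y-u)_+^2$ and $e^{y-u}$ also account for the size of an error, and are convex in $u$.

### 2.1 Jackknife+ and the factor of two

Let $\hat\mu_{\setminus i}$ be a model fitted without $Z_i$. The one-sided jackknife+ bound at $x$ is the $\lceil(1-\alpha)(n+1)\rceil$-th smallest of the values
$$
V_i(x)=\hat\mu_{\setminus i}(x)+Y_i-\hat\mu_{\setminus i}(X_i),\qquad i=1,\dots,n. \tag{2}
$$
Its analysis arranges the $n+1$ data points in a tournament, in which two points are compared under the model fitted without either of them. The bound fails only if the test point beats all but an $\alpha$ fraction of the others. Since each match uses a different model, the results need not be transitive, and almost a $2\alpha$ fraction of the points can do this well simultaneously.

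### 2.2 Ensemble methods

Draw $B$ independent *bags* $S_1,\dots,S_B$. Each is an $m$-tuple sampled uniformly from $\{1,\dots,n\}$, with or without replacement. A base algorithm $\mathcal R$ fits a model $\hat\mu_b$ to bag $S_b$, possibly using an independent random seed. For an aggregation function $\varphi$ and a set of indices $A$, write
$$
\hat\mu_{\setminus A}=\varphi\big(\hat\mu_b: S_b\text{ contains no element of }A\big),
$$
with a fixed default if there is no such bag. The full ensemble is $\hat\mu=\hat\mu_{\setminus\emptyset}$. The out-of-bag models $\hat\mu_{\setminus i}$ and $\hat\mu_{\setminus i,j}$ require no further calls to $\mathcal R$.

The J+aB runs the jackknife+ on the out-of-bag models. Kim et al. (2020) proved $1-2\alpha$ coverage when, for some fixed integer $\tilde B\ge1$,
$$
B\sim\operatorname{Binomial}(\tilde B,\theta),\qquad
\theta=\begin{cases}(1-\frac1{n+1})^m&\text{with replacement},\\[2pt] 1-\frac m{n+1}&\text{without replacement}.\end{cases} \tag{3}
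$$
We use this choice of $B$, and the lifting argument behind it.

### 2.3 Related work

**The factor of two.** Barber et al. (2021) obtain nominal coverage with the jackknife-minmax, which takes the most extreme leave-one-out prediction. This remains conservative whenever one training point has a large influence at $x$. They also obtain nearly nominal coverage for an inflated jackknife+ under a stability assumption. Bhattacharyya et al. (2026) extend the tournament construction to approximations of full conformal prediction, again with a factor of two unless stability is assumed.

Gasparin (2026) shows that the rank statistic underlying the jackknife+ is a p\*-value in the sense of Wang (2024), meaning that it is dominated by the uniform law in the decreasing convex order. This is the closest earlier use of convexity that we know of. It gives $1-\alpha$ coverage when the level is drawn roughly uniformly from $(0,2\alpha)$, a randomization that does not vanish as $n$ grows. Our theorem concerns the loss of the calibrated action, and the level is fixed.

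**Risk control and e-values.** Conformal risk control (Angelopoulos et al., 2024) uses a holdout set. Cohen et al. (2024) give a cross-validation version based on the jackknife-minmax, and leave a jackknife+ version to future work. We provide one for real-valued actions.

Cross-conformal e-prediction (Vovk, 2020) averages the e-values from $K$ folds and is exactly valid. Each fold is calibrated separately, however, so the result cannot exceed $n/K+1$. This is only $2$ in the leave-one-out case, and Vovk (2026) documents the loss of efficiency at large $K$. Our leave-one-out e-value ranges up to $n+1$.

**Stability of bagging.** Soloff et al. (2024) prove that bagging any bounded algorithm makes it stable; see also Barber and Samworth (2026). Liang and Barber (2025) derive training-conditional coverage from stability. These results justify intervals widened by a worst-case amount. We use the stability of bagging only to prove efficiency. Our validity results hold for unbounded models and any aggregation.

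## 3 Risk control with the J+aB

For this section, suppose that $\ell(y,\cdot)$ is nonincreasing and right-continuous. Suppose also that $\bar\ell(u)=\sup_y\ell(y,u)$ is finite and tends to zero as $u\to\infty$. All the examples above satisfy this when $Y$ has a known bounded range.

Playing $u$ at $x$ means departing from the prediction of $\hat\mu_{\setminus i}$ by $u-\hat\mu_{\setminus i}(x)$. To assess $u$, we apply the same departure at $X_i$, where the outcome is known.

> **Algorithm 1** (J+aB risk control)
>
> 1. Draw $B$ according to (3), draw the bags, and fit $\hat\mu_1,\dots,\hat\mu_B$.
> 2. Form the out-of-bag models $\hat\mu_{\setminus i}$, $i=1,\dots,n$.
> 3. At a test point $x$, let $\hat u(x)$ be the smallest $u$ such that
> $$
> \bar\ell(u)+\sum_{i=1}^n\ell\big(Y_i,\;u+\hat\mu_{\setminus i}(X_i)-\hat\mu_{\setminus i}(x)\big)\le(n+1)\beta. \tag{4}
> $$

The solutions of (4) form a closed half-line or all of $\mathbb R$. In the latter case any $u$ may be returned. Using ordinary leave-one-out fits in step 2 gives the jackknife+ version.

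When $\ell(y,u)=G(y-u)$, the sum in (4) equals $\sum_iG(V_i(x)-u)$. The method then uses exactly the values (2), and the indicator loss returns their usual quantile, capped at the largest possible response. When the models do not depend on the data, the method is conformal risk control with $n$ calibration points.

Our second algorithm produces prediction sets. It builds one interval for each left-out point, and combines two counts: how many of these intervals miss their own left-out point, and how many contain the candidate response.

> **Algorithm 2** (J+aB with nominal coverage), with a parameter $0<\eta<\alpha/6$
>
> 1. Fit the ensemble as in Algorithm 1.
> 2. For $l\ne i$, compute $R_{l,i}=|Y_l-\hat\mu_{\setminus i,l}(X_l)|$.
> 3. For each $i$, set $\hat C_{\setminus i}(x)=[\hat\mu_{\setminus i}(x)-\tau_i,\ \hat\mu_{\setminus i}(x)+\tau_i]$, where
> $$
> \tau_i=\eta+\min\big\{t\ge0:\#\{l\ne i:R_{l,i}>t\}\le(\alpha-4\eta)n\big\}.
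> $$
> 4. Return $\hat C(x)=\{y:p(x,y)>\alpha\}$, where
> $$
> p(x,y)=\frac{1+\#\{i:Y_i\notin\hat C_{\setminus i}(X_i)\}+\#\{i:y\in\hat C_{\setminus i}(x)\}}{n+1}. \tag{5}
> $$

Neither algorithm fits more models than the ensemble itself (Table 1).

**Table 1.** Cost of $n_{\rm test}$ predictions, and the assumption-free guarantee.

| | Calls to $\mathcal R$ | Model evaluations | Calls to $\varphi$ | Guarantee |
|---|---|---|---|---|
| J+aB | $B$ | $B(n+n_{\rm test})$ | $n(1+n_{\rm test})$ | miscoverage $\le2\alpha$ |
| Algorithm 1 | $B$ | $B(n+n_{\rm test})$ | $n(1+n_{\rm test})$ | convex risk $\le\beta$ |
| Algorithm 2 | $B$ | $B(n+n_{\rm test})$ | $n(n+n_{\rm test})$ | miscoverage $\le\alpha$ |

## 4 Theory

### 4.1 Validity

We state the main result for general real-valued statistics $f_{\setminus i}(z)$, of which $f_{\setminus i}(x,y)=\hat\mu_{\setminus i}(x)$ is one example. All maps are assumed measurable.

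**Assumption 1.** The points $Z_1,\dots,Z_{n+1}$ are exchangeable. The ensemble size follows (3), and the size, bags and seeds are independent of the data.

**Assumption 2.** The function $f_{\setminus i}$ is computed from the $n-1$ training points other than $Z_i$, together with the bags that omit $i$ and their models. The rule is the same for every $i$ and does not depend on how the data points are numbered.

The rule may ignore the bags. Assumption 2 therefore covers the ordinary jackknife+ with any symmetric algorithm, and in that case (3) plays no role.

**Theorem 1.** *Under Assumptions 1 and 2, let $\ell(z,u)\in[0,\infty)$ be nonincreasing in $u$. Let $U$ be any real-valued function of $Z_1,\dots,Z_{n+1}$ and the ensemble such that, almost surely,*
$$
\ell(Z_{n+1},U)+\sum_{i=1}^n\ell\big(Z_i,\;U+f_{\setminus i}(Z_i)-f_{\setminus i}(Z_{n+1})\big)\le(n+1)\beta. \tag{6}
$$
*Then $\mathbb E\,\ell(Z_{n+1},U)\le2\beta$. If $\ell(z,\cdot)$ is convex for every $z$, then*
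$$
\mathbb E\,\ell(Z_{n+1},U)\le\beta.
$$

The following deterministic inequality takes the place of the tournament count.

**Lemma 1.** *Let $\ell_1,\dots,\ell_N:\mathbb R\to[0,\infty)$ be nonincreasing, and let $D\in\mathbb R^{N\times N}$ satisfy $D^\top=-D$. Suppose that $u_1,\dots,u_N\in\mathbb R$ satisfy*
$$
\sum_{i=1}^N\ell_i(u_j+D_{ij})\le N\beta\qquad\text{for every }j.
$$
*Then $T=\sum_i\ell_i(u_i)$ is at most $2N\beta$. If every $\ell_i$ is convex, then $T\le N\beta$.*

*Proof.* Put $\Delta_{ij}=u_j+D_{ij}-u_i$. This matrix is antisymmetric, and the hypothesis reads $\sum_i\ell_i(u_i+\Delta_{ij})\le N\beta$.

In the convex case, let $-c_i$ be a subgradient of $\ell_i$ at $u_i$. Monotonicity gives $c_i\ge0$, and convexity gives
$$
N\beta\ge T-\sum_ic_i\Delta_{ij}\qquad\text{for every }j.
$$
If all $c_i$ vanish, we are done. Otherwise, multiply by $c_j$ and sum over $j$. Since $\sum_{i,j}c_ic_j\Delta_{ij}=0$, we obtain $N\beta\ge T$.

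In the general case, put $\pi_i=\ell_i(u_i)$. For all $i,j$, one of $\Delta_{ij},\Delta_{ji}$ is nonpositive, so
$$
\pi_j\,\ell_i(u_i+\Delta_{ij})+\pi_i\,\ell_j(u_j+\Delta_{ji})\ge\pi_i\pi_j.
$$
Summing over all $i,j$ gives $2TN\beta\ge T^2$. ∎

The cancellation $c^\top\Delta c=0$ is the one that makes a symmetric zero-sum game fair (Gale et al., 1950). Here it removes the first-order effect of instability, and convexity makes the remainder conservative.

*Proof sketch for Theorem 1.* Let each of the $n+1$ points act as the test point in turn, and let $u_j$ be the action chosen for point $j$. When $j$ is tested, it is compared with $i$ under the model that omits both. The same model is used when $i$ is tested, so the shifts in (6) form an antisymmetric matrix. Lemma 1 bounds the total loss, and exchangeability divides its expectation equally among the points. Appendix A gives the details. ∎

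We draw three consequences, each under Assumption 1.

**Corollary 1 (Risk control).** *If $\ell(y,\cdot)$ is convex for every $y$, then Algorithm 1 and its jackknife+ version satisfy (1).*

*Proof.* Since $\ell\le\bar\ell$, inequality (4) implies (6). ∎

**Corollary 2 (E-values).** *Let $s_{\setminus i}>0$ be nonconformity scores satisfying Assumption 2. Then*
$$
e(z)=\frac{n+1}{1+\sum_{i=1}^n s_{\setminus i}(Z_i)/s_{\setminus i}(z)}
\qquad\text{satisfies}\qquad\mathbb E\,e(Z_{n+1})\le1.
$$

*Proof.* Take $\ell(z,u)=e^{-u}$, $f_{\setminus i}=-\log s_{\setminus i}$ and $\beta=1$. Then $U=-\log e(Z_{n+1})$ gives equality in (6). ∎

If all the scores coincide, this is the usual conformal e-value with $n$ calibration points. The corresponding case of Lemma 1 is known for pairwise comparison matrices, where it underlies the harmonic consistency index of Stein and Mizzi (2007).

**Corollary 3 (Coverage).** *Let $\hat C_{\setminus i}$ be any set-valued predictors constructed as in Assumption 2. Then (5) is a valid p-value. In particular, for every base algorithm and aggregation function, Algorithm 2 satisfies*
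$$
\mathbb P\big[Y_{n+1}\in\hat C(X_{n+1})\big]\ge1-\alpha.
$$

*Proof.* Take $\ell(z,u)=(-u)_+$, $f_{\setminus i}(x,y)=\mathbf 1\{y\in\hat C_{\setminus i}(x)\}$ and $\beta=\alpha$. The left side of (6) equals $(n+1)p(Z_{n+1})$ at $U=-1$, and equals zero at $U=1$. Choose $U=-1$ if $p(Z_{n+1})\le\alpha$, and $U=1$ otherwise. Then (6) holds, and the expected loss is $\mathbb P[p(Z_{n+1})\le\alpha]$. ∎

Theorem 1 also accommodates known covariate shifts in the manner of Tibshirani et al. (2019). Given a convex loss and a weight $0\le w(x)\le W$, apply it to the loss $w(x)\ell(y,u)+\beta(W-w(x))$ at level $\beta W$. The conclusion is $\mathbb E[w(X_{n+1})(\ell(Y_{n+1},U)-\beta)]\le0$.

### 4.2 Necessity of convexity

**Theorem 2.** *Let $\ell$ be a loss as in Section 3, and suppose that $\ell(y_0,\cdot)$ is not convex for some $y_0$. Then there are a level $\beta>0$, an i.i.d. data distribution and a symmetric algorithm for which the jackknife+ version of Algorithm 1 has*
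$$
\liminf_{n\to\infty}\mathbb E\,\ell\big(Y_{n+1},\hat u(X_{n+1})\big)>\beta.
$$
*The same holds for the J+aB version with mean aggregation and suitable $m$ and $\tilde B$.*

The proof is in Appendix B. Together with Corollary 1, it shows that Algorithm 1 is distribution-free at every nominal level exactly when the loss is convex.

### 4.3 Efficiency for any base algorithm

We now compare our procedures with an oracle that has the full ensemble $\hat\mu$ and knows the data distribution.

**Assumption 3.** Assumption 1 holds with i.i.d. data and $n\ge8$. The base models take values in $[0,1]$, and $\varphi$ is the mean, with default zero. The bag size satisfies $m\le n$ when sampling with replacement, and $m\le n/2$ otherwise.

Write $\mathcal D$ for the training data and ensemble, $Z=(X,Y)$ for an independent observation, and
$$
\varepsilon^2=\frac1n+\frac1{\mathbb E B}.
$$

To treat risk control and e-values together, put $f_\mu(z)=g(z,\mu(x))$, where each $g(z,\cdot):[0,1]\to[0,1]$ is 1-Lipschitz. Set $f_{\setminus i}=f_{\hat\mu_{\setminus i}}$, and let $\hat u(z)$ be the smallest solution of
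$$
\bar\ell(u)+\sum_{i=1}^n\ell\big(Y_i,\;u+f_{\setminus i}(Z_i)-f_{\setminus i}(z)\big)\le(n+1)\beta. \tag{7}
$$
The choice $g(z,v)=v$ is Algorithm 1. The choice $\ell(y,u)=e^{-u}$, $\beta=1$ gives $\hat u(z)=-\log e(z)$ for the scores $\exp(-f_{\setminus i})$. The oracle action is
$$
u^*(z)=f_{\hat\mu}(z)+t^*,\qquad\text{where}\quad\mathbb E\big[\ell(Y,f_{\hat\mu}(Z)+t^*)\mid\mathcal D\big]=\beta.
$$

**Theorem 3.** *Under Assumption 3, let $\ell$ be a convex loss as in Section 3, with $\inf_y\ell(y,u_-)\ge\beta$ for some $u_-\in\mathbb R$. There is a constant $K$, depending only on $\ell$ and $\beta$, such that the following hold.*

*(a) The action and its training-conditional risk satisfy*
$$
\mathbb E\big(\hat u(Z)-u^*(Z)\big)^2\le K\varepsilon^2,\qquad
\mathbb E\Big(\mathbb E\big[\ell(Y,\hat u(Z))\mid\mathcal D\big]-\beta\Big)^2\le K\varepsilon^2.
$$

*(b) If $\partial_u\ell(y,\cdot)$ is Lipschitz on $[u_--2,\infty)$, uniformly in $y$, then*
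$$
\beta-K\varepsilon^2\le\mathbb E\,\ell(Y,\hat u(Z))\le\beta.
$$

When $\mathbb EB\ge n$, the error in (a) has order $n^{-1/2}$, as it would if $\hat\mu$ were calibrated on $n$ additional observations. Part (b) then says that only $O(1/n)$ of the risk budget goes unused. The constants do not depend on the dimension, the distribution or the base algorithm.

For prediction sets, define the oracle half-width
$$
q^*(\alpha)=\min\big\{t\ge0:\mathbb P[\,|Y-\hat\mu(X)|>t\mid\mathcal D\,]\le\alpha\big\}.
$$

**Theorem 4.** *Under Assumption 3, suppose that $Y\in[0,1]$. For a universal constant $K$, with probability at least $1-K\varepsilon^2/\eta^4$, Algorithm 2 satisfies*
$$
\hat C(X)\subseteq\big\{y:|y-\hat\mu(X)|\le q^*(\alpha-6\eta)+5\eta\big\}.
$$

As $n$ and $\mathbb EB$ grow, any choice $\eta\to0$ with $\eta/\sqrt\varepsilon\to\infty$ makes both corrections vanish, with probability tending to one. The choice of $\eta$ never affects validity. Theorems 3 and 4 are proved in Appendix C.

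## 5 Conclusion

Leave-one-out and out-of-bag calibration control the expected loss at the nominal level precisely when the loss is convex. For an ensemble, this gives risk control, e-values and prediction sets with their nominal guarantees, without withholding data or fitting further models.

Our results leave the guarantee for the original quantile interval at $1-2\alpha$; nominal coverage comes from the modified set in Algorithm 2. We do not claim that the rate in Theorem 4 is optimal, and we have not evaluated the methods numerically. The exact guarantees for ensembles retain the Binomial choice of $B$.

## Appendix A. Proof of Theorem 1

Put $N=n+1$. Following Kim et al. (2020), draw $\tilde B$ independent bags from $\{1,\dots,N\}$ and fit a model to each. Let $\omega$ collect all $N$ data points, these lifted bags, and their seeds.

The number of lifted bags that omit $N$ has distribution (3). Given which bags these are, they are independent uniform draws from $\{1,\dots,n\}$. We may therefore take them to be the actual ensemble, and write $U=U(\omega)$.

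For $i\ne j$, apply the rule of Assumption 2 to the points other than $Z_i,Z_j$ and the lifted bags that omit both. Call the result $f_{\setminus i,j}$. Then $f_{\setminus i,j}=f_{\setminus j,i}$ and $f_{\setminus i,N}=f_{\setminus i}$. Define the antisymmetric matrix
$$
D_{ij}=f_{\setminus i,j}(Z_i)-f_{\setminus i,j}(Z_j),\qquad D_{ii}=0.
$$
Condition (6) becomes
$$
\sum_{i=1}^N\ell\big(Z_i,\;U(\omega)+D_{iN}(\omega)\big)\le N\beta\quad\text{almost surely}. \tag{S1}
$$

For a permutation $\sigma$, form $\sigma\omega$ by placing $Z_{\sigma(i)}$ in position $i$, applying $\sigma^{-1}$ to every bag entry, and keeping the seeds. The data are exchangeable and the bags are uniform, so $\sigma\omega$ has the same law as $\omega$. Each bag contains the same observations as before, in the same order, so each fitted model is unchanged. Assumption 2 then gives
$$
D_{ij}(\sigma\omega)=D_{\sigma(i)\sigma(j)}(\omega).
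$$

Let $\sigma_j$ exchange $j$ and $N$, and set $U_j=U(\sigma_j\omega)$. Applying (S1) to $\sigma_j\omega$ and reindexing the sum shows that, almost surely,
$$
\sum_{i=1}^N\ell(Z_i,\;U_j+D_{ij})\le N\beta\qquad\text{for every }j.
$$
By Lemma 1, $\sum_j\ell(Z_j,U_j)$ is at most $2N\beta$, and at most $N\beta$ in the convex case. Each pair $(Z_j,U_j)$ has the law of $(Z_N,U)$. Taking expectations completes the proof. ∎

## Appendix B. Proof of Theorem 2

Write $\ell_0=\ell(y_0,\cdot)$. A monotone midpoint-convex function is convex, so there are $u_0$ and $h>0$ with $\ell_0(u_0-h)+\ell_0(u_0+h)<2\ell_0(u_0)$. Choose $\beta$ such that
$$
\tfrac14\ell_0(u_0-h)+\tfrac12\ell_0(u_0)+\tfrac14\ell_0(u_0+h)<\beta<\ell_0(u_0). \tag{S2}
$$

We adapt the sign-product construction of Barber et al. (2021, Theorem 2). Let $Y=y_0$, and let $X=(\xi,\zeta)$ consist of two independent uniform signs. Given a training set $S$, the algorithm returns
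$$
\mu(\xi,\zeta)=\frac h2\,\xi\zeta\prod_{k\in S}\xi_k.
$$
With $\Pi=\prod_{k=1}^{n+1}\xi_k$, the shifts in (4) are
$$
\hat\mu_{\setminus i}(X_i)-\hat\mu_{\setminus i}(X_{n+1})=\frac h2\,\Pi\,(\zeta_i\xi_{n+1}-\zeta_{n+1}\xi_i).
$$
The empirical law of $(\xi_i,\zeta_i)$ converges to the uniform law on four points. Whatever the values of $\Pi$, $\xi_{n+1}$ and $\zeta_{n+1}$, the proportions of shifts equal to $-h,0,h$ therefore converge to $\frac14,\frac12,\frac14$.

By the first inequality in (S2), $u_0$ satisfies (4) with probability tending to one. By the second, (4) fails for all sufficiently negative $u$, so there is a smallest solution. Hence $\hat u(X_{n+1})\le u_0$ with probability tending to one, and the lower limit of the risk is at least $\ell_0(u_0)>\beta$.

For the J+aB, use the same base algorithm, sample $m=n-1$ points without replacement, and take $\tilde B=n^3$. The probability that some index is omitted by no bag is at most
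$$
n\Big(1-\frac2{n(n+1)}\Big)^{n^3}\le ne^{-n}.
$$
Outside this event, the out-of-bag means equal the leave-one-out models, and the same conclusion follows. ∎

## Appendix C. Guarantees for bagged ensembles

Assumption 3 holds throughout this appendix. We write $\|\mu\|^2=\mathbb E\,\mu(X)^2$ with $\mu$ held fixed. The constant $K$ may change from line to line, and is universal except in Section C.2.

### C.1 Two lemmas

The first lemma is a form of the stability bound of Soloff et al. (2024). We include their covariance argument for completeness.

**Lemma S1.** *For distinct $i,j\le n$,*
$$
\mathbb E\|\hat\mu-\hat\mu_{\setminus i}\|^2\le K\varepsilon^2,\qquad
\mathbb E\|\hat\mu_{\setminus i}-\hat\mu_{\setminus i,j}\|^2\le K\varepsilon^2.
$$

*Proof.* Condition on the data points and on $X$. Let $h\in[0,1]$ be the prediction at $X$ from one random bag $S$, and let $h_A$ be its mean given that $S$ omits $A$. For $|A|\le2$, the conditions on $m$ and $n$ imply that $S$ omits $A$ with probability at least $1/10$.

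Let $B_A$ be the number of bags that omit $A$. Given $B_A=k\ge1$, the value $\hat\mu_{\setminus A}(X)$ is an average of $k$ independent $[0,1]$-valued variables with mean $h_A$. Its mean squared error is thus at most $1/(k+1)$, a bound that also holds for $k=0$. Since $B_A$ is Binomial,
$$
\mathbb E\big(\hat\mu_{\setminus A}(X)-h_A\big)^2\le\mathbb E\frac1{B_A+1}\le\frac1{\mathbb EB_A}\le\frac{10}{\mathbb EB}. \tag{S3}
$$

The indicators $I_j=\mathbf 1\{j\notin S\}$ have a common variance $v\le1/4$ and a common covariance $-q\in[-v,0]$. Their covariance matrix therefore has largest eigenvalue $v+q\le1/2$. Put
$$
w_j=\operatorname{Cov}(h,I_j)=\mathbb P[j\notin S]\,(h_{\{j\}}-h_\emptyset).
$$
By Cauchy–Schwarz,
$$
\sum_jw_j^2=\operatorname{Cov}\Big(h,\sum_jw_jI_j\Big)\le\frac12\Big(\frac12\sum_jw_j^2\Big)^{1/2}.
$$
Hence $\sum_jw_j^2\le1/8$, and $\sum_j(h_{\{j\}}-h_\emptyset)^2\le13$.

Given $i\notin S$, the bag is a uniform draw from the other $n-1$ indices. The same argument gives $\sum_{j\ne i}(h_{\{i,j\}}-h_{\{i\}})^2\le13$. After averaging over the data, the terms within each sum have equal expectations, so each is at most $13/(n-1)$. Combining this with (S3) proves the lemma. ∎

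The second lemma uses a classical second-moment argument for leave-one-out estimates (Rogers and Wagner, 1978; Kale et al., 2011).

**Lemma S2.** *Let $\psi(z,\mu)$ take values in a separable Hilbert space with norm $|\cdot|$. Suppose that $|\psi|\le M$ and that*
$$
\mathbb E|\psi(Z,\mu)-\psi(Z,\mu')|^2\le\Lambda\|\mu-\mu'\|^2
$$
*for all fixed $[0,1]$-valued $\mu,\mu'$. Put $\bar\psi(\mu)=\mathbb E\,\psi(Z,\mu)$. Then*
$$
\mathbb E\Big|\frac1n\sum_{i=1}^n\psi(Z_i,\hat\mu_{\setminus i})-\bar\psi(\hat\mu)\Big|^2\le K\Big(\frac{M^2}n+\Lambda\varepsilon^2\Big).
$$

*Proof.* Let $W_i=\psi(Z_i,\hat\mu_{\setminus i})-\bar\psi(\hat\mu_{\setminus i})$. For $j\ne i$, define $W_i^j$ in the same way using $\hat\mu_{\setminus i,j}$.

Given the bags, the seeds and all observations other than $Z_i$, both $W_i$ and $W_i^j$ have mean zero, while $W_j^i$ is fixed. The same holds with $i$ and $j$ exchanged. Therefore
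$$
\mathbb E\langle W_i,W_j\rangle=\mathbb E\langle W_i-W_i^j,\;W_j-W_j^i\rangle.
$$
Since $Z_i$ is independent of $(\hat\mu_{\setminus i},\hat\mu_{\setminus i,j})$, Lemma S1 gives
$$
\mathbb E|W_i-W_i^j|^2\le\Lambda\,\mathbb E\|\hat\mu_{\setminus i}-\hat\mu_{\setminus i,j}\|^2\le K\Lambda\varepsilon^2.
$$
Thus $\mathbb E|n^{-1}\sum_iW_i|^2\le M^2/n+K\Lambda\varepsilon^2$. Finally, Jensen's inequality and Lemma S1 give $\mathbb E|\bar\psi(\hat\mu_{\setminus i})-\bar\psi(\hat\mu)|^2\le K\Lambda\varepsilon^2$. ∎

### C.2 Proof of Theorem 3

**A slope bound.** Choose $u_+$ with $\bar\ell(u_+)\le\beta/2$, and put
$$
J=[u_--1,\;u_++1],\qquad\gamma=\frac\beta{2|J|},\qquad M=\bar\ell(u_--3).
$$
Each $\ell(y,\cdot)$ is nonnegative, nonincreasing and convex. It is therefore bounded by $M$ and $M$-Lipschitz on $[u_--2,\infty)$, which contains all arguments used below.

Let $H$ be any mixture of $\bar\ell$ and functions $\ell(y,\cdot+d)$ with $|d|\le1$. Then $H$ is convex and nonincreasing. It is at least $\beta$ at the left end of $J$ and at most $\beta/2$ at the right end. Hence $H(r)=\beta$ at a unique point $r\in J$, which we call its root. Comparison with the chord from $r$ to the right end of $J$ gives
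$$
|H(u)-\beta|\ge\gamma|u-r|\qquad(u\in J), \tag{S4}
$$
and $-H'(r)\ge\gamma$ when the derivative exists. If all shifts $d$ lie in $[0,1]$, then $r\le u_+$, and so $r+[0,1]\subseteq J$.

**Part (a).** For a fixed $\mu$, let $t(\mu)$ be the root of $t\mapsto\mathbb E\,\ell(Y,f_\mu(Z)+t)$. Then $t^*=t(\hat\mu)$, and (S4) gives
$$
|t(\mu)-t(\mu')|\le(M/\gamma)\|\mu-\mu'\|. \tag{S5}
$$
The function $\psi(z,\mu)=\ell(y,f_\mu(z)+t(\mu))$ therefore satisfies the hypotheses of Lemma S2, with $\Lambda=M^2(1+M/\gamma)^2$ and $\bar\psi\equiv\beta$.

Let $\hat H$ be the left side of (7) at $z=Z$, divided by $n+1$. Its root is $\hat u(Z)$. Apply (S4) at $u^*(Z)\in J$, and compare the $i$-th summand with $\psi(Z_i,\hat\mu_{\setminus i})$. This gives
$$
\begin{aligned}
\gamma\,|\hat u(Z)-u^*(Z)|\le{}&\frac M{n+1}+\Big|\frac1n\sum_i\psi(Z_i,\hat\mu_{\setminus i})-\beta\Big|\\
&+\frac Mn\sum_i\Big(|t(\hat\mu)-t(\hat\mu_{\setminus i})|+|\hat\mu(X)-\hat\mu_{\setminus i}(X)|\Big).
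\end{aligned}
$$
By Lemmas S1 and S2 and (S5), each of the three terms has second moment at most $K\varepsilon^2$. This proves the first bound. The second follows because the loss is $M$-Lipschitz and the oracle has conditional risk exactly $\beta$.

**Part (b).** The upper bound is Theorem 1. For the lower bound, use the notation of Appendix A with $U=\hat u(Z_N)$. Let $\kappa$ be the Lipschitz constant of $\partial_u\ell$, and write $\ell_i=\ell(Y_i,\cdot)$.

Let $\tilde\mu_{\setminus i}$ average the lifted models whose bags omit $i$, and put $a_i=f_{\tilde\mu_{\setminus i}}(Z_i)$. Let $t$ solve $\sum_{i=1}^N\ell_i(a_i+t)=N\beta$. Define
$$
v_i=a_i+t,\qquad c_i=-\ell_i'(v_i),\qquad d_j=U_j-v_j,\qquad E_{ij}=D_{ij}-a_i+a_j.
$$
Then $v_i\in J$, $0\le c_i\le M$ and $\sum_ic_i\ge\gamma N$. The matrix $E$ is antisymmetric, and
$$
U_j+D_{ij}=v_i+d_j+E_{ij}.
$$

By exchangeability, $f_{\setminus i,j}(Z_i)-a_i$ has the law of $f_{\setminus1}(Z_N)-f_{\hat\mu}(Z_N)$. Lemma S1 thus gives $\mathbb EE_{ij}^2\le K\varepsilon^2$. Next, $U_j$ is the root of
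$$
u\mapsto\frac1N\Big(\bar\ell(u)+\sum_{i\ne j}\ell_i(u+D_{ij})\Big).
$$
Applying (S4) at $v_j$ gives $\gamma|d_j|\le\frac MN\big(1+\sum_i|E_{ij}|\big)$. Hence $\mathbb Ed_j^2\le K\varepsilon^2$.

The equation for $U_j$ and Taylor's inequality give
$$
N\beta-M\le\sum_i\ell_i(v_i+d_j+E_{ij})\le N\beta-\sum_ic_i(d_j+E_{ij})+\frac\kappa2\sum_i(d_j+E_{ij})^2.
$$
Multiply by $c_j$ and sum over $j$. The term $\sum_{i,j}c_ic_jE_{ij}$ vanishes. Dividing by $\sum_ic_i$, we obtain
$$
\sum_jc_jd_j\le M+\frac{\kappa M}{2\gamma N}\sum_{i,j}(d_j+E_{ij})^2.
$$
By convexity, $\sum_j\ell_j(U_j)\ge N\beta-\sum_jc_jd_j$. Dividing by $N$ and taking expectations shows that the risk is at least $\beta-K\varepsilon^2$. ∎

### C.3 Proof of Theorem 4

We may assume that $\eta n\ge2$, since otherwise the claim is vacuous for $K\ge2$. Put $R_l=|Y_l-\hat\mu_{\setminus l}(X_l)|$ and
$$
\hat q=\min\big\{t\ge0:\#\{l:R_l>t\}\le(\alpha-5\eta)n\big\}.
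$$

**Step 1: comparison with $\hat q$.** Call an index $i$ *good* if both of the following hold:

- at most $\eta n$ indices $l\ne i$ have $|R_{l,i}-R_l|>\eta$;
- $|\hat\mu_{\setminus i}(X)-\hat\mu(X)|\le\eta$.

Since $X_l$ is independent of $(\hat\mu_{\setminus l},\hat\mu_{\setminus i,l})$, Lemma S1 gives $\mathbb P[|R_{l,i}-R_l|>\eta]\le K\varepsilon^2/\eta^2$. The second condition also fails with probability at most $K\varepsilon^2/\eta^2$. By Markov's inequality, each index is bad with probability at most $K\varepsilon^2/\eta^3$. By Markov's inequality again, at most $\eta n$ indices are bad, except with probability $K\varepsilon^2/\eta^4$. We work on this event.

For a good index $i$, the definition of $\tau_i$ implies
$$
\#\{l\le n:R_l>\tau_i\}\le(\alpha-3\eta)n+1,\qquad\tau_i\le\hat q+2\eta.
$$
Apply the first bound to the good index with the smallest $\tau_i$. It follows that at most $(\alpha-3\eta)n+1$ good indices have $Y_i\notin\hat C_{\setminus i}(X_i)$.

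Now let $|y-\hat\mu(X)|>\hat q+3\eta$. By the second bound, $y\notin\hat C_{\setminus i}(X)$ for every good $i$. Each bad index contributes at most two to the numerator of (5), so
$$
(n+1)\,p(X,y)\le2+(\alpha-3\eta)n+2\eta n\le\alpha n.
$$
Thus $\hat C(X)\subseteq\{y:|y-\hat\mu(X)|\le\hat q+3\eta\}$.

**Step 2: comparison with the oracle.** Let $\rho(s)=\min\{1,s_+/\eta\}$, and define $\psi(z,\mu)\in L^2[0,2]$ by
$$
\psi(z,\mu)(t)=\rho\big(|y-\mu(x)|-t\big).
$$
Since $\int(\rho')^2=1/\eta$, Minkowski's inequality gives
$$
\int\big(\rho(r-t)-\rho(r'-t)\big)^2\,dt\le(r-r')^2/\eta.
$$
Lemma S2 therefore applies with $M=\sqrt2$ and $\Lambda=1/\eta$.

Write $q=q^*(\alpha-6\eta)\le1$, and suppose that $\hat q>q+2\eta$. Then, for every $t\in[q,q+\eta]$,
$$
\frac1n\sum_l\rho(R_l-t)\ge\frac1n\#\{l:R_l>q+2\eta\}>\alpha-5\eta,
\qquad\bar\psi(\hat\mu)(t)\le\alpha-6\eta.
$$
The squared norm in Lemma S2 is then at least $\eta^3$. By Markov's inequality, this has probability at most $K\varepsilon^2/\eta^4$. Outside this event, $\hat q\le q+2\eta$, and Step 1 completes the proof. ∎
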